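# Universality and classification of $k$-level thermal operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hack and Mendl determined when thermal operations acting on two levels at a time generate all thermal operations on the populations of an $n$-level system. They asked what happens when $k$ levels can be addressed at once. We determine the least sufficient $k$ for every Hamiltonian at all but finitely many temperatures. With three or more distinct energies it equals $n$, and for non-degenerate Hamiltonians there are no exceptional finite temperatures. With two distinct energies we give a formula valid at every temperature. For $k=3$ we classify the universal cases without exception. We also prove the conjecture of Hack and Mendl that randomness adds no reachable states to two-level protocols precisely when there are at most two distinct energies.

## 1 Introduction

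A thermal operation couples a system to a heat bath through an energy-preserving unitary and then discards the bath. Consider an $n$-level system with Gibbs distribution $d_i\propto e^{-\beta E_i}$. On populations, thermal operations are described by the $d$-stochastic matrices, that is, the column-stochastic matrices $M$ with $Md=d$ [2]. Such a matrix may involve all levels at once. Lostaglio, Alhambra and Perry [3] proposed building it from *elementary* thermal operations, which involve two levels at a time, and showed that this is not always possible.

Hack and Mendl [1] settled the two-level problem. Convex combinations of products of elementary operations give every $d$-stochastic matrix exactly when the decreasing rearrangement of $d$ is $d^\downarrow=(d_0,\dots,d_0,d_1)$. The same condition characterizes *weak* universality, where only input-output pairs have to be reproduced. They left open the problem for more than two levels, as well as a conjecture on the role of randomness.

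For more than two levels, the closest result we know is due to Mazurek and Horodecki [4]. They showed that $n-1$ levels do not suffice at low temperature, namely when $d^\downarrow_1\ge\sum_{i>1}d^\downarrow_i$, and they analysed $n=3$ at all temperatures. Mazurek [5] identified the extreme $d$-stochastic matrices that matter for state transitions. Auxiliary systems restore the power of two-level control [8, 9], but here, as in [1], none are allowed.

We ask:

- **(Q1)** For which $k$ are $k$-level thermal operations weakly universal?
- **(Q2)** For which $k$ are they universal?
- **(Q3)** When does randomness enlarge the set of states reachable by elementary operations?

We answer (Q1) and (Q2) for every Hamiltonian outside a finite set of temperatures. We answer them at every temperature if the Hamiltonian is non-degenerate, if it has at most two distinct energies, or if $k\le3$. In the remaining cases we obtain lower bounds. We answer (Q3) completely.

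Sections 2 and 3 contain definitions and basic observations. Section 4 gives the obstructions to weak universality, and Section 5 gives the matching constructions. Section 6 treats (Q3).

## 2 Thermal and $k$-level thermal operations

Throughout, $d>0$ and $n\ge2$. Degenerate levels are counted separately. We call $d_i$ the *weight* of level $i$. Only ratios of weights matter, so we rescale them freely. In a list of weights, an exponent denotes repetition. For a set $A$ of levels, $p(A)=\sum_{i\in A}p_i$.

The *flow* of a $d$-stochastic matrix $M$ is $F=M\operatorname{diag}(d)$. It is a non-negative matrix whose row and column sums are given by $d$. Its *graph* $G$ has an *input* and an *output* vertex for each level, with an edge from input $i$ to output $j$ when $F_{ji}>0$. We use two standard facts.

- $M$ is extreme if and only if $G$ is a forest [10]. In that case every entry of $F$ is a signed sum of weights.
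- Transposing $F$, which we call *time reversal*, exchanges inputs and outputs and reverses products. It does not change the levels on which a matrix acts.

**Definition 1 ($k$-level protocols).** A *$k$-level operation* is a $d$-stochastic matrix whose rows and columns agree with those of the identity outside a set of at most $k$ levels. A *deterministic protocol* is a finite product of such operations. A *randomized protocol* is a convex combination of deterministic ones.

For $k=2$ these are the weak and strong elementary thermal operations of [1].

**Definition 2 (Universality).** A class of protocols is *universal* if it contains every $d$-stochastic matrix. It is *weakly universal* if, for every distribution $p$ and every $d$-stochastic $M$, some protocol in the class maps $p$ to $Mp$. We write $\kappa$ and $\kappa_w$ for the least $k\ge2$ such that randomized $k$-level protocols are, respectively, universal and weakly universal.

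Clearly $\kappa_w\le\kappa\le n$. For uniform $d$, Birkhoff's theorem gives $\kappa=2$.

## 3 Basic observations

The first lemma is a form of [6, Theorem 12], and its proof is the classical one of [11].

**Lemma 1 (Transfers along a fixed order).** Suppose that $q_i/d_i$ is non-increasing in $i$ and that $\sum_{i\le j}p_i\ge\sum_{i\le j}q_i$ for all $j$. Then $q$ is obtained from $p$ by at most $n-1$ two-level operations.

*Proof.* If $p\ne q$, let $j$ be the first index with $p_j<q_j$, and let $i$ be the last index before $j$ with $p_i>q_i$. Move the amount $\min(p_i-q_i,q_j-p_j)$ from $i$ to $j$. The result $p'$ satisfies
$$p'_i/d_i\ge q_i/d_i\ge q_j/d_j\ge p'_j/d_j,$$
so the move is a partial thermalization of two levels. The hypothesis still holds for $p'$, which agrees with $q$ in more places. ∎

A *parcel* of weight $w$ is a non-negative matrix with total mass $w$ that is supported in a single row or a single column. Deducing indecomposability from zero patterns, as part (b) below allows us to do, goes back to work on primes among non-negative matrices [12]; see also [4].

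**Lemma 2 (Parcels).** Let $M$ be $d$-stochastic, with flow $F$ and graph $G$.

(a) Let $X$ be a set of levels. Suppose that the part of $F$ in the columns of $X$ is a sum of parcels $F^x$ of weight $d_x$, one for each $x\in X$. Then $M=M'M_1$ with $d$-stochastic factors, where $M_1$ acts only on $X$ and $M'_{jx}=\sum_iF^x_{ji}/d_x$ for $x\in X$.

(b) Suppose that $G$ has no 4-cycle and that $M=M_L\cdots M_1$ with $d$-stochastic factors. For each $0\le t\le L$ there is a decomposition $F=\sum_xF^{x,t}$ into parcels of weights $d_x$ with the following properties: $F^{x,0}$ is column $x$ of $F$, $F^{x,L}$ is row $x$ of $F$, and $F^{x,t}=F^{x,t-1}$ unless $M_t$ acts on $x$.

*Proof.* (a) For $x\notin X$, let $F^x$ be column $x$ of $F$. For all $x$, put
$$(M_1)_{xi}=\sum_jF^x_{ji}/d_i,\qquad M'_{jx}=\sum_iF^x_{ji}/d_x .$$
Both matrices are $d$-stochastic, and $M_1$ acts only on $X$. A parcel has rank one, so $M'_{jx}(M_1)_{xi}d_i=F^x_{ji}$. Summing over $x$ gives the claim.

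(b) Put $F^{x,t}_{ji}=(M_L\cdots M_{t+1})_{jx}(M_t\cdots M_1)_{xi}\,d_i$. This matrix has mass $d_x$, and its support is a complete bipartite subgraph of $G$. As $G$ has no 4-cycle, it is a parcel. The other properties follow from the formula. ∎

An ordering of the levels divides $[0,\sum_i d_i]$ into consecutive intervals whose lengths are the weights. We call these intervals *tiles* and their endpoints *cuts*. Given two orderings $\sigma$ and $\pi$, call their tiles the *input tiles* $I_i$ and the *output tiles* $J_j$. Let $M^{\sigma\pi}$ be the $d$-stochastic matrix with flow $F_{ji}=|I_i\cap J_j|$. These are the biplanar extreme points of [5], and their graphs have no 4-cycles.

**Proposition 1 (Reduction of weak universality).** For $k\ge2$, the following statements are equivalent:

(a) Deterministic $k$-level protocols are weakly universal.

(b) Randomized $k$-level protocols are weakly universal.

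(c) Every $M^{\sigma\pi}$ is a product of $k$-level operations.

*Proof.* Let $p_i/d_i$ be non-increasing along $\sigma$, and let $A$ be an initial segment of $\pi$. For any $d$-stochastic $M$,
$$(Mp)(A)=\sum_i\frac{p_i}{d_i}f_i,\qquad\text{where } f_i=\sum_{j\in A}F_{ji}\in[0,d_i]\ \text{ and }\ \sum_if_i=d(A).$$
The sum is maximized by filling the $f_i$ in the order $\sigma$, which is what $M^{\sigma\pi}$ does. If the ratios $p_i/d_i$ are distinct, the maximizing $(f_i)$ is unique.

Clearly (a) implies (b). Assume (b), and take $p$ with strictly decreasing ratios along $\sigma$. If a convex combination of products maps $p$ to $M^{\sigma\pi}p$, then each product attains the maximum for every initial segment $A$. Each product therefore equals $M^{\sigma\pi}$, which proves (c).

Assume (c), and let $q=Mp$. Choose $\sigma$ and $\pi$ so that they sort $p_i/d_i$ and $q_i/d_i$, respectively. By the maximization above, Lemma 1 leads from $M^{\sigma\pi}p$ to $q$. This proves (a). ∎

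## 4 Weak universality of $k$-level thermal operations

### 4.1 Rigid pairs

Fix a pair $(\sigma,\pi)$. A *block* is an input or output tile that is not strictly contained in another such tile. Blocks are ordered from left to right. A tile is *common* if it is both an input and an output tile.

The tiles of a third ordering $\tau$ will be called *pieces*. We call $\tau$ *admissible* if each piece lies inside an input tile or an output tile. In that case no piece has both an input cut and an output cut in its interior. We say that $\tau$ *uses* a block if the block is one of its pieces.

**Definition 3 (Rigid pair).** The pair $(\sigma,\pi)$ is *rigid* if every admissible ordering uses either exactly the blocks that are input tiles (*input type*) or exactly the blocks that are output tiles (*output type*). Its *rank* is the number of levels minus the number of common tiles.

**Lemma 3 (Lower bound from rigidity).** Suppose that $M^{\sigma\pi}$ is a product of $k$-level operations.

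(a) There is a sequence of assignments of levels to blocks in which consecutive assignments differ on at most $k$ levels. The first sends each level to the block containing its input tile, and the last sends it to the block containing its output tile. For each assignment, listing the levels block by block gives an ordering in which every level lies inside its block.

(b) If the pair is rigid, then $k$ is at least its rank.

In particular, $\kappa_w$ is at least the rank of any rigid pair.

*Proof.* (a) Identify the entry $F_{ji}$ with the interval $I_i\cap J_j$. Each parcel in Lemma 2(b) is then supported in one tile. Assign its level to the leftmost block containing that support.

The levels assigned to a block $K$ or to earlier blocks carry only flow located to the left of the right endpoint of $K$. Their total weight is thus at most that endpoint. The symmetric bound holds from the right, so the levels assigned to $K$ lie inside $K$. The remaining claims follow from Lemma 2(b).

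(b) The orderings in (a) are admissible. If the rank is positive, some step goes from input type to output type. Before this step, each common block holds exactly one level. Consider any other level.

- If its block is an input tile, the level fills that block. The block is not used after the step, so the level must leave it.
- If its block is an output tile, the level does not fill that block. The block is used after the step, so again the level must leave it.

The number of levels that change block is therefore at least the rank. The last claim follows from Proposition 1. ∎

**Lemma 4 (Adding levels).** Let $(\sigma,\pi)$ be a rigid pair of rank $\rho$, and let $c$ be its smallest weight.

(a) If we add a level of weight at most $c$, there is still a rigid pair of rank $\rho$.

Suppose also that two blocks overlap in an interval of length $\delta>0$. If we add $h$ levels, there is a rigid pair of rank $\rho+h$ in each of the following cases:

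(b) the new levels are strictly heavier than all the old ones;

(c) the new levels have weight $c$, and $\delta<c$.

*Proof.* (a) Append the new level to both orderings. Its tile is common and can only be filled by a single piece.

(b), (c) After a reflection if necessary, the overlap is $[s,s+\delta]$, where an input block $K$ ends at $s+\delta$ and an output block $K'$ begins at $s$. Insert the new levels, in the same order, at the cut $s+\delta$ of $\sigma$ and at the cut $s$ of $\pi$.

The input and output tiles of each new level differ by a shift of $\delta$, which is less than their length. Both are blocks, and we call the two of them a *slot*. The old blocks and the common tiles are unchanged up to translation.

We claim that an admissible $\tau$ uses exactly one tile of each slot. It cannot use both, because they overlap.

In case (b), treat the new weights in decreasing order. A piece of new weight $y$ does not fit in any lighter tile. Nor does it fit in a heavier slot, where by induction only a length $\delta$ is free. Hence it fills a tile in a slot of weight $y$. There are as many such pieces as such slots, which proves the claim.

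In case (c), $\tau$ has a cut in $[s,s+\delta]$. The piece starting there has length at least $c>\delta$, so it must be one of the two tiles of the first slot. Its right endpoint lies in the corresponding overlap of the next slot, and we repeat the argument.

Now delete the pieces that occupy the slots and close the gaps. Any other piece that lay inside a slot lands in $[s,s+\delta]$. We thus obtain an admissible ordering $\tau'$ for the old pair.

Deleting an input tile leaves a cut at $s+\delta$. Then $\tau'$ does not use $K'$, so it has input type. Deleting an output tile leaves a cut at $s$. Then $\tau'$ does not use $K$, so it has output type. Hence all slots are occupied in the same way, in agreement with the type of $\tau'$, and the new pair is rigid. ∎

**Lemma 5 (Weights that are not sums).** Let $w$ be a weight of multiplicity $\mu$ that is not the smallest one. If no set of lighter levels has total weight $w$, there is a rigid pair of rank $n-\mu+1$.

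*Proof.* Assume first that $w$ is the largest weight. Go through the lighter levels in non-increasing order of weight. Put each one in $B$ if the total weight of $B$ stays below $w$, and put it in $C$ otherwise. Let $\delta=w-d(B)$, so that $0<\delta<w$. Since the total never equals $w$, every weight in $C$ exceeds $\delta$. Take
$$\sigma=(w,C,B,w^{\mu-1}),\qquad \pi=(B,C,w,w^{\mu-1}).$$
The blocks are the last $\mu-1$ tiles, which are common, the remaining input and output tiles $I$ and $J$ of length $w$, and the two tiles of each level in $C$. The latter form slots with shift $\delta$.

Let $\tau$ be admissible. Each common tile must be filled by a piece of length $w$. The remaining piece of this length is $I$ or $J$. By symmetry, suppose it is $I$.

We treat the weights $y$ with $\delta<y<w$ in decreasing order. We show that every slot of weight $y$ is occupied and that $J$ contains as many pieces of length $y$ as $B$ does. As in Lemma 4(b), such a piece either lies in $J$ or fills a tile in a slot of weight $y$, and each slot takes at most one. By induction and the greedy choice of $B$, the tile $J$ cannot contain more such pieces than $B$ does. Counting the pieces completes the induction.

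All slots are thus occupied. The tile $I$ overlaps the next output block, and each input tile of a slot overlaps the output block after it. Hence $\tau$ uses the input tile of every slot and does not use $J$. The pair is therefore rigid.

If there are levels heavier than $w$, add them by Lemma 4(b). ∎

**Lemma 6 (Exact exchange).** Let $b>c$ be the two smallest values of $d$. If $b=\nu c$ for an integer $\nu$ not exceeding the multiplicity of $c$, then $\kappa_w\ge\nu+1$.

*Proof.* Take $\sigma=(b,c^\nu,R)$ and $\pi=(c^\nu,b,R)$, where $R$ lists the other levels. The blocks do not overlap. In Lemma 3(a), the block $[0,b]$ therefore always holds either one level of weight $b$ or $\nu$ levels of weight $c$. Passing from the first situation to the second reassigns at least $\nu+1$ levels. ∎

### 4.2 Three or more distinct energies

**Theorem 1 (Three or more energies).** Suppose that $d$ takes at least three values. Let $a>b>c$ be the three smallest, with multiplicities $l,m,r$.

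(a) If $ia+jb+tc\neq0$ for every non-zero integer triple with $|i|\le l$, $|j|\le m$ and $|t|\le r$, then $\kappa_w=\kappa=n$.

(b) In all cases, $\kappa_w\ge\max(n-m-r+2,\;m+1)$. In particular, $\kappa_w=\kappa=n$ if $m=r=1$.

(c) Unless every weight is an integer multiple of $c$, we have $\kappa_w\ge n/2+1$.

*Proof.* (a) On the levels of weights $a,b,c$, take
$$\sigma=(b^m,a^l,c^r),\qquad\pi=(c^r,a^l,b^m).$$
By hypothesis, the position of a cut determines how many pieces of each length lie to its left.

In an admissible ordering, each piece of length $a$ is an input tile or an output tile. In the first case, all pieces of length $b$ precede it and all pieces of length $c$ follow it. In the second case the reverse holds. The two cases cannot occur together, so $\sigma$ and $\pi$ are the only admissible orderings.

The same counting shows that $\sigma$ and $\pi$ share no interior cut. Hence the pair has rank $l+m+r$, and consecutive blocks overlap. Lemma 4(b) adds the remaining levels.

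(b) Remove all but one level of weight $c$. Lemma 5 then applies to $b$ and gives rank $n-m-r+2$. Lemma 4(a) restores the removed levels.

For the second bound, suppose first that $a/b$ is not an integer. Remove all levels of weight $c$, apply Lemma 5 to $a$, and restore them. The resulting rank is $n-r-l+1\ge m+1$.

For the other case, consider
$$\sigma=(c,a,b^m,a^{l-1}),\qquad \pi=(b^m,a,c,a^{l-1}).\tag{1}$$
Using the input tile $[c,c+a]$ forces the only piece of length $c$ to the left end. Using the output tile $[mb,mb+a]$ forces it immediately to the right of that tile. So these two tiles are never both used. Exactly one of them is then used, together with the last $l-1$ tiles, and only $\sigma$ and $\pi$ are admissible. Thus (1) is rigid for any $a>b>c$.

If $a/b$ is an integer, the input cuts strictly between $0$ and $c+a+mb$ are congruent to $c$ modulo $b$, whereas the output cuts there are congruent to $0$. Hence (1) has rank $m+2$ and has overlapping blocks. Lemma 4(b) and (a) add the other levels.

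(c) Let $w$ be the smallest weight that is not an integer multiple of $c$, and let $\mu$ be its multiplicity. Lemma 5 gives $\kappa_w\ge n-\mu+1$. Either $\mu=m$ or $\mu\le n-m-r$, so (b) gives $\kappa_w\ge\mu+1$. Adding the two inequalities proves the claim. ∎

**Corollary 1 (Dependence on temperature).** For a Hamiltonian with at least three distinct energies, $\kappa_w=\kappa=n$ for all but finitely many $\beta>0$. If its two highest energies are non-degenerate, this holds for every $\beta>0$.

*Proof.* A non-zero combination of three exponentials $e^{-\beta E}$ with distinct energies vanishes for at most two values of $\beta$. Only finitely many combinations appear in Theorem 1(a). The second claim is Theorem 1(b). ∎

**Remark 1.** A harmonic oscillator truncated to $n$ levels thus requires all $n$ levels at every finite temperature, although two suffice at infinite temperature.

## 5 Universality of $k$-level thermal operations

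### 5.1 Two distinct energies

**Theorem 2 (Two energies).** Let $d^\downarrow\propto(\alpha^l,1^r)$ with $\alpha>1$ and $l,r\ge1$, and put $N=\lfloor\alpha\rfloor$. Then
$$
\kappa_w=\kappa=\begin{cases}
1+\min(r,\alpha)&\text{if }\alpha\text{ is an integer},\\
r+1&\text{if }\alpha\text{ is not an integer and }r\le2N,\\
r+\min(l,2)&\text{if }\alpha=N+\tfrac12\text{ and }r>2N,\\
n&\text{otherwise}.
\end{cases}
$$

*Proof.* Call the levels of weight $\alpha$ *heavy* and the others *light*. Put $\theta=\alpha-N$.

**Lower bounds on $\kappa_w$.** Lemmas 5 and 6 cover the first two cases, and also the third when $l=1$.

In the third case with $l\ge2$, take
$$\sigma=(\alpha,1^{r-2\alpha},\alpha,1^{2\alpha},\alpha^{l-2}),\qquad\pi=(1^r,\alpha,\alpha,\alpha^{l-2}).$$
Since $\alpha$ is not an integer, the last $l-2$ tiles are filled by heavy pieces. The cut $r$ belongs to both orderings, and $[0,r]$ has integer length. This interval therefore contains both remaining heavy pieces or neither, and the ordering is accordingly $\sigma$ or $\pi$. The pair is rigid of rank $r+2$.

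In the fourth case, $2\alpha$ is not an integer and $r\ge2N+1$. Take
$$\sigma=(\alpha^l,1^{2N+1}),\qquad\pi=(1^{2N+1},\alpha^l).$$
Since $3\alpha>2N+1$, the only integer multiple of $\alpha$ in $\{0,\dots,2N+1\}$ is $0$. In particular, no tile is common.

In an admissible ordering, the first run of light pieces starts at some $i\alpha$ and has some length $j\ge1$. It ends where a heavy tile begins or where the interval ends, hence at a point $i'\alpha$ or $2N+1+i'\alpha$. So $j$ or $2N+1-j$ is a multiple of $\alpha$, which forces $j=2N+1$.

If $0<i<l$, the middle piece $[i\alpha+N,\,i\alpha+N+1]$ has both the input cut $(i+1)\alpha$ and the output cut $2N+1+(i-1)\alpha$ in its interior. This is impossible, so the ordering is $\sigma$ or $\pi$, and the pair is rigid. The blocks $[0,\alpha]$ and $[N,N+1]$ overlap in a length $\theta<1$, so Lemma 4(c) adds the remaining light levels.

**Upper bounds on $\kappa$.** Only the first three cases need a proof. Let $k$ be the claimed value, which is non-decreasing in $l$. We use induction on $l$, starting from Birkhoff's theorem at $l=0$. It suffices to consider an extreme $M$, whose graph $G$ is a forest.

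We look for a set $X$ of at most $k$ levels and parcels as in Lemma 2(a), such that one parcel is the entire row of a heavy output. Then $M'$ has an entry $1$ between two heavy levels. Up to a transposition, it fixes a heavy level, and the induction hypothesis applies to the rest. We may apply time reversal to $M$ first.

If a heavy vertex is a leaf of $G$, then $M$ itself has such an entry. Otherwise, let $G'$ be obtained from $G$ by deleting all leaves. It contains every heavy vertex. A light vertex of $G'$ is not adjacent to a leaf, since that leaf would take its entire weight. Hence the vertices of degree at most one in $G'$, which we call *ends*, are heavy. By time reversal, any one chosen end $z$ can be taken to be an output.

(A) *The end $z$ is isolated in $G'$.* Then $\alpha$ is an integer and $z$ has $\alpha\le r$ leaves. Let $X$ consist of these leaves and any heavy input $u$. The parcels are row $z$ and $\alpha$ unit parts of column $u$.

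(B) *The neighbour of $z$ in $G'$ is a heavy input $u$.* Then $z$ has $i$ leaves, with $i\le r$ and $i<\alpha$. Let $X$ consist of these leaves and $u$. The parcels are row $z$ and the remaining $i$ units of column $u$.

If $\alpha$ is an integer, all flows are integers and $G'$ has no light vertices, so (A) or (B) applies. Assume from now on that $\theta>0$ and that (B) applies to no end. Every end then has $N$ leaves and an edge of flow $\theta$ to a light vertex.

(C) *There is a path*
$$z\leftarrow x_1\to y_1\leftarrow x_2\to\cdots\leftarrow x_h\to y_h\leftarrow u\tag{2}$$
*in which $z$ is an end, each $x_i$ is a light input sending $\theta$ to its left and $1-\theta$ to its right, and $u$ is a heavy input sending at least $\theta$ to $y_h$.*

Let $X$ consist of $u$, the $x_i$ and the leaves of $z$, so that $|X|\le r+1$. The parcels are:

- row $z$;
- for each $y_i$, the unit made of $1-\theta$ from its left and $\theta$ from its right;
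- the remaining $N$ units of column $u$.

*Suppose that $r\le2N$.* Two output ends would require at least $2N+1$ light inputs, and the symmetric statement holds for input ends. So $G'$ is a single path, with one output end $z$ and one input end. Follow it from $z$ to the next heavy vertex $y$. The flows on the way alternate between $\theta$ and $1-\theta$.

If $y$ is an input, we have found (2). If $y$ is an output, it receives $1-\theta$ from the side of $z$ and has at most $r-N-1\le N-1$ leaves. It therefore receives at least $2\theta$ from its other neighbour $u$ on the path. If $u$ were light, both $z$ and $y$ would be fed entirely by light inputs, giving $r\ge2\alpha>2N$. So $u$ is heavy, and we again have (2).

*Suppose that $\theta=1/2$.* All flows are multiples of $1/2$, so each light vertex of $G'$ has two edges of flow $1/2$. If some component of $G'$ contains both a heavy input and a heavy output, choose an end $z$ in it, which we may take to be an output. The path from $z$ to the nearest heavy input has the form (2).

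Otherwise, one component has only outputs as heavy vertices, and it contains two ends $z,z'$. Another component has only inputs as heavy vertices, and it contains two of them, $u,u'$, with no heavy vertex in between. All edges on the path from $z$ to $z'$ and on the path from $u$ to $u'$ have flow $1/2$.

Let $X$ consist of $u$, $u'$, the light inputs on both paths, and the leaves of $z$ and $z'$. The parcels are:

- rows $z$ and $z'$;
- at each interior output of either path, the unit formed by its two path edges;
- the remaining $N$ units in each of the columns $u$ and $u'$.

By conservation of total weight, there are as many unit parcels as light levels in $X$. Here $l\ge2$ and $|X|\le r+2$, as required. ∎

**Remark 2.** For $k=2$, Theorems 1(b) and 2 give back the condition $d^\downarrow=(d_0,\dots,d_0,d_1)$ of [1, Theorems 5, 6 and 8].

### 5.2 Three-level operations

**Theorem 3 (Classification for $k=3$).** The following statements are equivalent:

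(a) Three-level protocols, deterministic or randomized, are weakly universal.

(b) Randomized three-level protocols are universal.

(c) Either $n\le3$, or $d^\downarrow$ is proportional to one of
$$(a,\dots,a,b),\qquad(a,\dots,a,b,b),\qquad(2,\dots,2,1,\dots,1),\qquad(3,2,1,\dots,1),$$
where $a\ge b$.

*Proof.* Proposition 1 shows that (b) implies (a). If $d$ takes at most two values, the equivalence follows from Birkhoff's theorem and Theorem 2. So let $n\ge4$, and let $d$ take at least three values.

*(a) implies (c).* By Theorem 1(b), $d^\downarrow=(a,b^m,c^r)$ with $m\le2$. If $m=2$, the rigid pair (1) has no common tile. It then has rank 4, and Lemma 4(a) gives $\kappa_w\ge4$. Thus $m=1$ and $r\ge2$.

By Lemma 5, $b$ is a sum of lighter weights, and Lemma 6 gives $b=2c$. Set $c=1$ and consider the four levels $(a,2,1,1)$. Lemma 5 gives a rigid pair of rank 4 unless $a\in\{3,4\}$. For $a=4$, the orderings $(4,2,1,1)$ and $(2,1,1,4)$ form such a pair. By Lemma 4(a), we must have $a=3$.

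*(c) implies (b).* Let $d^\downarrow=(3,2,1^r)$, and let $T$ and $D$ be the levels of weights 3 and 2. Let $M$ be extreme, so that its flows are integers. Theorem 2 gives $\kappa\le3$ for $(2,1^r)$. It is therefore enough to factor out three-level operations until row $T$ becomes a parcel.

Let $f$ be the flow from $D$ to $T$, and let $g$ be the number of unit-weight inputs feeding $T$.

(A) Suppose that $f=2$, or that $f=0$ and $g\le2$. Let $X$ consist of $T$ and the other inputs feeding $T$, so that $|X|\le3$. One parcel is row $T$. The others are cut from the rest of column $T$.

(B) Suppose that $f<2\le f+g$. Let $X$ consist of $D$ and $2-f$ of the unit-weight inputs feeding $T$. Their flow into $T$ is a parcel of weight 2. The rest of column $D$ splits into unit parcels, each supported on a single entry. The resulting $M'$ has integer flows and $f=2$, so (A) applies to it.

(C) The remaining case is $f=1$, $g=0$. We may assume that the time reversal of $M$ is also in this case. Then $F_{TT}=2$ and $F_{TD}=F_{DT}=1$. Since $G$ is a forest, $F_{DD}=0$, so output $D$ is also fed by a unit-weight input $e$. Take $X=\{T,D,e\}$. The parcels are row $T$, row $D$ and the remaining unit of column $D$. ∎

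### 5.3 Deterministic protocols

The case $k=2$ of the next result is [1, Theorem 9], which extends [13]. We use a cyclic zero pattern, familiar from the theory of prime non-negative matrices [12].

**Theorem 4 (Deterministic universality).** For every $d$ and every $k\ge2$, deterministic $k$-level protocols are universal if and only if $k\ge n$.

*Proof.* Only $n\ge3$ needs an argument. Let $S$ be the cyclic shift matrix, and let $M$ have flow $\operatorname{diag}(d)+\varepsilon(S-\mathbb I)$ with $0<\varepsilon<\min_id_i$. Its graph is a cycle of length $2n\ge6$.

Apply Lemma 2(b) to any factorization of $M$. At each time, $n$ parcels cover $2n$ edges, and each parcel covers at most two adjacent edges. Their supports therefore partition the cycle into adjacent pairs.

There are exactly two such partitions, one by columns and one by rows, and they have no pair in common. The first occurs at time $0$ and the second at time $L$. Hence some factor changes all $n$ parcels, and it acts on all $n$ levels. ∎

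## 6 Advantage of randomness for elementary operations

Hack and Mendl call $d$ *quasi-uniform* if it takes at most two values. They showed that otherwise some state is reachable by a randomized two-level protocol but not by a deterministic one [1, Proposition 4]. They proved the converse for $n=3$ and conjectured it in general [1, Conjecture 1].

We prove the converse by computing the reachable set. The proof uses swaps of neighbouring levels, as did Son and Ng [7] for qutrits and for special initial states. A similar device appears in the Markovian setting [14].

Let $d$ have $l$ heavy levels of weight $a$ and $r$ light levels of weight $b<a$, and put $\gamma=b/a$. Every two-level operation is a convex combination of the identity and a *swap* [3]. On two levels of equal weight, the swap is a transposition. On a heavy level $x$ and a light level $y$, it is
$$q'_x=(1-\gamma)q_x+q_y,\qquad q'_y=\gamma q_x.\tag{3}$$

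Fix $p$, and sort the levels by non-increasing density $p_i/d_i$. Record this order as a lattice path from $(0,0)$ to $(l,r)$, with a step $(1,0)$ for each heavy level and a step $(0,1)$ for each light level. On this path, let $\Phi$ be the corresponding partial sum of $p$.

For a unit square of the grid, write its corners as
$$o=(i,j),\qquad h=(i+1,j),\qquad v=(i,j+1),\qquad e=(i+1,j+1).$$
Call the square *upper* if the $(i+1)$-th heavy level precedes the $(j+1)$-th light level, and *lower* otherwise. Extend $\Phi$ outwards from the path by
$$\Phi(v)=(1-\gamma)\Phi(o)+\gamma\Phi(h)\quad\text{on upper squares},\tag{4}$$
$$\Phi(h)=(1-\gamma)\Phi(e)+\gamma\Phi(v)\quad\text{on lower squares}.\tag{5}$$
Each grid point off the path is defined by exactly one of these equations.

**Theorem 5 (Reachable states for two energies).** For a distribution $q$, the following statements are equivalent:

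(a) $q$ is reachable from $p$ by a randomized two-level protocol.

(b) $q(A)\le\Phi(i,j)$ for all $i,j$ and every set $A$ of $i$ heavy and $j$ light levels.

(c) $q$ is reachable from $p$ by a deterministic sequence of at most $lr+2n$ two-level operations.

*Proof.* We first construct a state $p^\omega$ for each lattice path $\omega$ from $(0,0)$ to $(l,r)$.

Suppose that (3) is applied to two levels that are adjacent in the density order. Their new densities lie between the old ones and appear in the opposite order. The new state is thus sorted along the path with the corresponding corner flipped. The only partial sum that changes is the one at this corner. It is given by (4) if the heavy level came first, and by (5) otherwise.

We can reach $\omega$ from the initial path by flipping, once each and working outwards, the squares between the two paths. So at most $lr$ swaps produce a state $p^\omega$ that is sorted along $\omega$ and whose partial sums are the values of $\Phi$ on $\omega$.

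Next, we show that on every square
$$\Phi(v)\ge(1-\gamma)\Phi(o)+\gamma\Phi(h),\qquad\Phi(h)\ge(1-\gamma)\Phi(e)+\gamma\Phi(v).\tag{6}$$
Plot the values at $o,v,h,e$ over the points $0,b,a,a+b$. Then (6) says that the four plotted points are in concave position.

On an upper square, the points for $o,h,e$ are in concave position, because $p^\omega$ is sorted for any $\omega$ through them. By (4), the point for $v$ lies on the segment from $o$ to $h$. On a lower square, the same argument applies to $o,v,e$, and (5) puts $h$ on the segment from $v$ to $e$. This proves (6).

*(a) implies (b).* Let $\mathcal K$ be the convex set of distributions satisfying (b). We show that it contains $p$ and is invariant under swaps.

Let $\Psi(i,j)$ be the sum of the $i$ largest heavy entries and the $j$ largest light entries of $p$. Then $\Psi=\Phi$ on the initial path. On an upper square the heavy density is at least the light one, which gives $\Psi(v)\le(1-\gamma)\Psi(o)+\gamma\Psi(h)$. On a lower square we similarly get $\Psi(h)\le(1-\gamma)\Psi(e)+\gamma\Psi(v)$. Induction along (4) and (5) yields $\Psi\le\Phi$, so $p\in\mathcal K$.

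Transpositions of equal weights preserve $\mathcal K$. Under (3), only sets containing exactly one of $x,y$ change their probability. If $A$ contains neither, then
$$q'(A\cup\{y\})=(1-\gamma)\,q(A)+\gamma\,q(A\cup\{x\}),$$
$$q'(A\cup\{x\})=(1-\gamma)\,q(A\cup\{x,y\})+\gamma\,q(A\cup\{y\}).$$
By (6), $q\in\mathcal K$ implies $q'\in\mathcal K$.

*(b) implies (c).* Let $\omega$ be the path of a density order of $q$. Prepare $p^\omega$, and match its order to that of $q$ with at most $n$ transpositions of equal weights. By (b), the partial sums of the resulting state dominate those of $q$. Lemma 1 completes the protocol.

Finally, (c) trivially implies (a). ∎

For uniform $d$, deterministic two-level protocols are already weakly universal [11]. Together with Theorem 5 and [1, Proposition 4], this proves the conjecture.

**Corollary 2 (The Hack–Mendl conjecture).** Deterministic and randomized two-level protocols reach the same states from every initial state if and only if $d$ is quasi-uniform.

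## 7 Conclusion

We can now return to the three questions.

**(Q1)** Randomness does not affect weak universality for any $k$. With two distinct energies, the least sufficient $k$ is given by Theorem 2. With three or more, it is $n$ outside a finite set of temperatures, and it is $n$ at every finite temperature for non-degenerate Hamiltonians.

**(Q2)** In all these cases, and for every $d$ when $k\le3$, randomized protocols are universal exactly when they are weakly universal. Deterministic protocols are never universal for $k<n$.

**(Q3)** Randomness enlarges the set of states reachable by elementary operations if and only if there are at least three distinct energies.

We have not determined the exact thresholds for $k\ge4$ at the exceptional temperatures of degenerate Hamiltonians with three or more energies. In those cases Theorem 1(b) and (c) give lower bounds. The family $(3,2,1,\dots,1)$ shows that the exception in Theorem 1(c) is needed. We also do not know whether $\kappa_w=\kappa$ holds for every $d$.
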